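# A short proof of global existence and weak–strong uniqueness in nonlinear 3D thermoelasticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cieślak, Muha and Trifunović established global existence, consistency and weak–strong uniqueness for two models of nonlinear thermoelasticity in three dimensions. We give one short proof for both models. Our approximate problem is an ordinary differential equation, so we need no Schaefer theorem, parabolic theory or maximum principle. The div–curl lemma is not needed either. The proof also gives more: the temperature of our solutions has no defect measure, and weak–strong uniqueness holds for all growth exponents.

## 1. The result

Let $\Omega\subset\mathbb R^3$ be a bounded Lipschitz domain, let $T,\mu>0$, and put $Q=(0,T)\times\Omega$. We consider

$$
\begin{aligned}
&u_{tt}=\Delta u-\mu\nabla\theta &&\text{in }Q,\\
&(\theta+a\theta^\alpha)_t-\operatorname{div}\big((1+b\theta^\beta)\nabla\theta\big)=-\mu\theta\operatorname{div}u_t &&\text{in }Q,\\
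&u=0,\quad \partial_n\theta=0&&\text{on }\partial\Omega,\\
&(u,u_t,\theta)=(u_0,v_0,e^{\tau_0})&&\text{at }t=0.
\end{aligned}\tag{1.1}
$$

Here $\alpha>1$, $\beta\ge0$ and $a,b\in[0,1]$, with $b=0$ if $a=0$. The two models of [CMT] are $a=b=0$ (Model I) and $a=b=1$ (Model II).

Write $\theta=e^\tau$. As functions of $\tau$, the thermal energy, entropy and conductivity are

$$
E(\tau)=e^\tau+ae^{\alpha\tau},\qquad S(\tau)=\tau+\tfrac{a\alpha}{\alpha-1}e^{(\alpha-1)\tau},\qquad K(\tau)=1+be^{\beta\tau}.
$$

They satisfy $E'=e^\tau S'$ and $S'\ge1$. Dividing the heat equation by $\theta$ gives

$$
S(\tau)_t-\operatorname{div}F=K(\tau)|\nabla\tau|^2,\qquad F:=K(\tau)\nabla\tau-\mu u_t. \tag{1.2}
$$

Unless stated otherwise, $\int$ is over $\Omega$ and $\iint$ is over $Q$. We write $L^pX$ for $L^p(0,T;X(\Omega))$. The data satisfy $u_0\in H^1_0$, $v_0\in L^2$ and $\tau_0,E(\tau_0)\in L^1$. Their energy is

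$$
\mathcal E_0=\int\Big(\tfrac12|v_0|^2+\tfrac12|\nabla u_0|^2+E(\tau_0)\Big).
$$

**Definition.** A *weak solution* consists of a pair $(u,\tau)$, a finite measure $\sigma\ge K(\tau)|\nabla\tau|^2$ on $[0,T)\times\overline\Omega$, and a weak\* measurable family of measures $f(t)\ge0$ on $\Omega$, such that:

**(W1)** $u\in L^\infty H^1_0$, $u_t\in C_w([0,T];L^2)$, $u(0)=u_0$, $u_t(0)=v_0$, and $\tau\in L^\infty L^1\cap L^2H^1$.

**(W2)** For all $\varphi\in C_c^\infty([0,T)\times\Omega;\mathbb R^3)$, with $df=df(t)\,dt$,
$$
\iint\big(u_t\cdot\varphi_t-\nabla u:\nabla\varphi+\mu e^\tau\operatorname{div}\varphi\big)+\mu\iint\operatorname{div}\varphi\,df=-\int v_0\cdot\varphi(0).
$$

**(W3)** For all $\phi\in C_c^\infty([0,T)\times\overline\Omega)$,
$$
\iint\big(S(\tau)\phi_t-F\cdot\nabla\phi\big)+\langle\sigma,\phi\rangle=-\int S(\tau_0)\phi(0).
$$

**(W4)** For a.e. $t$,
$$
\int\Big(\tfrac12|u_t|^2+\tfrac12|\nabla u|^2+E(\tau)\Big)(t)+f(t)(\Omega)\le\mathcal E_0.
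$$

Lemma 1 below shows that $F$ is integrable. Solutions in the sense of [CMT, Definitions 1.1 and 1.2] are weak solutions. Conversely, a weak solution with $f=0$ meets every requirement of those definitions. Section 7 checks this and explains the conventions.

Call a pair $(U,\Theta)$ *regular* if $U\in C^2(\overline Q)$, $U=0$ on $\partial\Omega$, the functions $\Theta,\Theta_t,\nabla\Theta,\nabla^2\Theta$ are continuous on $\overline Q$, and $\Theta>0$ there.

**Theorem.** *For all data as above, the following hold.*

1. **Existence.** *There is a weak solution with $f=0$.*
2. **Consistency.** *If $(u,\tau)$ is a weak solution and $(u,e^\tau)$ is regular, then $f=0$, $\sigma=K(\tau)|\nabla\tau|^2$, and (1.1) and (1.2) hold pointwise. The Neumann condition is understood a.e. on the Lipschitz boundary.*
3. **Weak–strong uniqueness.** *Every weak solution satisfies the relative entropy inequalities (6.2) and (6.3). If $(U,\Theta)$ is a regular solution of (1.1) with the same data, then $u=U$ and $e^\tau=\Theta$ a.e., and $f=0$.*

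### Previous results

The best previous results for large data that I know of are Theorems 1.1 and 1.2 of [CMT], which build on the theory of Feireisl and Novotný [FN1, FN2]. They are the theorem above with two restrictions. In Model I the solution may have a nonzero singular defect $f$. In Model II uniqueness is proved for $\alpha\ge2$, $\beta=2$.

The proof in [CMT] discretizes only $u$ and solves a parabolic equation for $\theta$. For Model I it uses Schaefer's theorem, parabolic $H^2$ regularity and a maximum principle. Model II has a separate proof, which uses smoothing of the domain, two further regularizations, a comparison principle, quasilinear parabolic theory, the div–curl lemma and a case distinction in $\alpha$.

The same half-Galerkin construction is used in later work on the one-dimensional system [BF] and on a system with an added term $-\Delta u_{tt}$ [MG]. Global regular solutions on tori are known for small data [BCFLMT]. For the related viscous system, Winkler [W] removes the defect measure in three dimensions when the heat capacity tends to infinity with $\theta$.

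### What is new

* **The approximate problem is one ODE** (Section 4). We discretize (1.2), and take as the discrete unknown a perturbation $g(\tau)$ of $e^\tau$ that maps $\mathbb R$ onto $\mathbb R$. No positivity has to be proved, and both laws of thermodynamics follow by testing.
* **One elementary compactness argument** serves both models (Section 3).
* **One inequality** gives consistency and uniqueness in both models, for all $\alpha$ and $\beta$ (Section 6).
* **A short estimate gives $f=0$ in Model I** (Section 5). This addresses the integrability problem raised in [CMT, Remark 1.1(2)]. We do not claim that $f=0$ for every weak solution.

Some argument of the last kind is needed even for the original statement. In [CMT] the singularity of $f$ is inferred from a.e. convergence and Egorov's theorem, and these alone do not imply it. For example, the functions equal to $n^2$ on $\bigcup_{0\le k<n}[k/n,k/n+n^{-3}]$ and to $0$ elsewhere tend to $0$ a.e., but tend weakly\* to Lebesgue measure on $[0,1]$.

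Several ideas are borrowed. Galerkin methods in a variable adapted to the a priori estimate go back at least to [AL]; see also [J]. The compactness argument is a variant of Ehrling's lemma, in the spirit of [RS]. Section 5 is modelled on the pressure estimates for compressible fluids [L]. The relative entropy method is that of [D, FN2, CMT]. No result from these works is used: the proofs rely only on textbook real analysis, ODE theory and Sobolev spaces.

## 2. Two estimates

Uniformly in $a\in[0,1]$ and $r\in\mathbb R$,

$$
E(r)-S(r)\ge\tfrac12\big(E(r)+|r|\big)-C_\alpha,\qquad 0\le S(r)-r\le C_\alpha E(r)^{1-1/\alpha}. \tag{2.1}
$$

Taking $\phi$ independent of $x$ in (W3) gives

$$
\int S(\tau(t))=\Sigma(t):=\int S(\tau_0)+\sigma\big([0,t)\times\overline\Omega\big)\quad\text{for a.e. }t. \tag{2.2}
$$

Subtract this from (W4) and use (2.1). We obtain

$$
\operatorname*{ess\,sup}_t\int\big(|u_t|^2+|\nabla u|^2+E(\tau)+|\tau|\big)+\sigma\big([0,T)\times\overline\Omega\big)\le M, \tag{2.3}
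$$

where $M$ depends only on $\alpha$, $|\Omega|$ and an upper bound for $\mathcal E_0-\int S(\tau_0)$.

**Lemma 1.** *Given $M$, there are $C$ and $L_0$ such that every $\tau\in H^1(\Omega)$ with $\int e^\tau\le M$ satisfies*
$$
\int_{\{\tau>L\}}K(\tau)\le Ce^{-2L/3}\int K(\tau)|\nabla\tau|^2\qquad\text{for }L\ge L_0.
$$

*Proof.* By truncation and monotone convergence we may assume that $\tau$ is bounded above. The function $z=\int_{L-1}^{\max(\tau,L-1)}\sqrt{K(r)}\,dr$ lies in $H^1$ and vanishes outside a set of measure at most $Me^{1-L}$. By Hölder's inequality and $H^1\subset L^6$,
$$
\|z\|_2^2\le Ce^{-2L/3}\big(\|z\|_2^2+\|\nabla z\|_2^2\big).
$$
For large $L$ the first term on the right is absorbed. Finally, $|\nabla z|^2\le K(\tau)|\nabla\tau|^2$, and $z^2\ge K(\tau-1)\ge e^{-\beta}K(\tau)$ on $\{\tau>L\}$. ∎

Consider any family that satisfies (2.3) and $\sigma\ge K(\tau)|\nabla\tau|^2$. Then $\tau$ is bounded in $L^2H^1$ by Poincaré's inequality, $K(\tau)$ is uniformly integrable on $Q$ by Lemma 1, and $F$ is bounded in $L^1(Q)$ by Cauchy–Schwarz.

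## 3. Compactness

Fix a sequence $(\varphi_j)$ that is dense in $C_c^\infty(\Omega;\mathbb R^3)$ for the $C^1$ norm. List the monomials in $x$ as $\phi_1=1,\phi_2,\dots$.

**Proposition 2.** *Let $u_n\in L^\infty H^1_0$, $\tau_n\in L^2H^1$ and $\sigma_n\ge K(\tau_n)|\nabla\tau_n|^2$ satisfy (2.3) with $M$ independent of $n$. Assume:*

* *(i) $u_n(0)\to u_0$ in $L^2$, and (W4) holds with $f=0$ and right side $\mathcal E_0+o(1)$.*
* *(ii) After adding to $e^{\tau_n}$, $S(\tau_n)$, $v_0$ and $S(\tau_0)$ errors that tend to $0$ in $L^1$, the identities (W2) and (W3) hold with $f=0$ for the test functions $\psi(t)\varphi_j$ and $\psi(t)\phi_j$, where $j\le n$ and $\psi\in C_c^\infty([0,T))$.*
* *(iii) The functions $e^{\tau_n}$ are uniformly integrable on compact subsets of $Q$.*

*Then a subsequence converges to a weak solution with $f=0$.*

*Proof.* We pass to subsequences without comment.

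*Step 1: $\tau_n$ converges in $L^1(Q)$.* Let $s_n$ be $S(\tau_n)$ plus its error. By (ii) and the bounds on $F_n$ and $\sigma_n$, the functions $t\mapsto\int s_n\phi_j$, $n\ge j$, are bounded in $BV(0,T)$. By Helly's theorem and a diagonal argument, $\int S(\tau_n)\phi_j$ converges in $L^1(0,T)$ for every $j$.

The set
$$
X_R=\Big\{\tau\in H^1(\Omega):\ \|\tau\|_{H^1}\le R,\ \int E(\tau)\le M\Big\}
$$
is compact in $L^1(\Omega)$, by Rellich's theorem and Fatou's lemma. The map $\tau\mapsto S(\tau)\in L^1$ is continuous on it, by (2.1) and Vitali's theorem. We claim that for each $\varepsilon>0$ there is $J$ with
$$
\|\tau-\tau'\|_1\le\varepsilon+J\sum_{j\le J}\Big|\int\big(S(\tau)-S(\tau')\big)\phi_j\Big|\qquad\text{for all }\tau,\tau'\in X_R. \tag{3.1}
$$
Otherwise, letting $J\to\infty$ gives $\tau,\tau'\in X_R$ with $\|\tau-\tau'\|_1\ge\varepsilon$ such that $S(\tau)-S(\tau')$ is orthogonal to all polynomials. Then $S(\tau)=S(\tau')$, which is impossible because $S$ is injective.

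Both $\tau_n(t)$ and $\tau_m(t)$ lie in $X_R$ outside a set of times of measure at most $C/R^2$. Use (3.1) outside that set and (2.3) on it. This gives
$$
\limsup_{n,m\to\infty}\|\tau_n-\tau_m\|_{L^1(Q)}\le\varepsilon T+C/R^2.
$$
Since $\varepsilon$ and $R$ are arbitrary, $\tau_n\to\tau$ in $L^1(Q)$ and a.e.

*Step 2: the limit.* We may assume that $u_n\rightharpoonup u$ weakly\* in $L^\infty H^1_0\cap W^{1,\infty}L^2$, that $\tau_n\rightharpoonup\tau$ in $L^2H^1$, and that $\sigma_n\rightharpoonup\sigma$ weakly\* as measures on $\overline Q$. By Vitali's theorem,
$$
S(\tau_n)\to S(\tau)\ \text{in }L^1(Q),\qquad \sqrt{K(\tau_n)}\to\sqrt{K(\tau)}\ \text{in }L^2(Q).
$$
Likewise, (iii) and the bound in $L^\infty L^1$ give $e^{\tau_n}\to e^\tau$ in $L^1((0,T)\times\Omega')$ for every $\Omega'\Subset\Omega$.

The sequence $\sqrt{K(\tau_n)}\nabla\tau_n$ converges weakly in $L^2(Q)$. Multiplying it by the bounded, a.e. convergent factors $K(\tau_n)^{-1/2}$ identifies the limit as $\sqrt{K(\tau)}\nabla\tau$. Hence $F_n\rightharpoonup F$ in $L^1(Q)$, and $\sigma\ge K(\tau)|\nabla\tau|^2$ by weak lower semicontinuity.

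So (W2) and (W3) hold for all $\psi\varphi_j$ and $\psi\phi_j$. They extend to all test functions by linearity and $C^1$ approximation. Any mass of $\sigma$ at $t=T$ can be discarded. Integrating the inequality in (i) against nonnegative functions of $t$ and using lower semicontinuity gives (W4).

Finally, $u(0)=u_0$ by (i), and $\tau\in L^\infty L^1$ by Fatou's lemma. By (W2), each function $t\mapsto\int u_t\cdot\varphi_j$ is Lipschitz, with initial value $\int v_0\cdot\varphi_j$. Since $u_t\in L^\infty L^2$, this gives (W1). ∎

## 4. Existence for $a>0$

Fix a smooth nonincreasing function $\rho$ with $\rho(r)=0$ for $r\ge0$ and $\rho(r)=-r$ for $r\le-1$. For $0<\delta\le1$ put
$$
g_\delta(r)=e^r-\delta\rho(r),\qquad E_\delta(r)=E(r)+\delta\int_r^\infty\rho(q)S'(q)\,dq .
$$
Then $g_\delta$ is an increasing diffeomorphism of $\mathbb R$, and
$$
g_\delta'\ge g_\delta,\qquad E_\delta'=g_\delta S',\qquad E_\delta\ge E,\qquad |g_\delta(r)-e^r|\le\delta(1+|r|). \tag{4.1}
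$$

Let $V\subset C_c^\infty(\Omega;\mathbb R^3)$ be finite-dimensional, and let $W$ be a finite-dimensional space of polynomials containing $1$. We seek $u(t)\in V$ and $w(t)\in W$ such that, with $\tau=g_\delta^{-1}(w)$,

$$
\begin{aligned}
\int\big(u_{tt}\cdot\varphi+\nabla u:\nabla\varphi\big)&=\mu\int w\operatorname{div}\varphi &&(\varphi\in V),\\
\int\big(S(\tau)_t\,\phi+F\cdot\nabla\phi\big)&=\int K(\tau)|\nabla\tau|^2\phi &&(\phi\in W).
\end{aligned}\tag{4.2}
$$

We have $S(\tau)_t=(S'/g_\delta')(\tau)\,w_t$ with a positive weight, so the matrix multiplying $w_t$ is positive definite. Thus (4.2) is a smooth ODE for $(u,u_t,w)$ on the whole space $V\times V\times W$.

Take $\varphi=u_t$ and $\phi=w$, and add. The coupling terms cancel, and $\nabla w=g_\delta'(\tau)\nabla\tau$. Hence
$$
\frac d{dt}\int\Big(\tfrac12|u_t|^2+\tfrac12|\nabla u|^2+E_\delta(\tau)\Big)=-\int(g_\delta'-g_\delta)(\tau)K(\tau)|\nabla\tau|^2\le0. \tag{4.3}
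$$
Taking $\phi=1$ gives
$$
\frac d{dt}\int S(\tau)=\int K(\tau)|\nabla\tau|^2.
$$
Subtracting as in Section 2 gives (2.3), with $\sigma=K(\tau)|\nabla\tau|^2$, on the interval of existence. By (4.1) this also bounds $\|w(t)\|_1$. The solution therefore stays bounded in $V\times V\times W$ and exists for all times.

We choose the data of the $n$-th problem in the following order.

1. Truncate and mollify $\tau_0$ to get $\hat\tau_n\in C(\overline\Omega)$ with $E(\hat\tau_n)\to E(\tau_0)$ and $S(\hat\tau_n)\to S(\tau_0)$ in $L^1$.
2. Take $\delta=\delta_n\le1/n$ so small that $E_\delta(\hat\tau_n)\le E(\hat\tau_n)+1/n$.
3. Let $w_n(0)$ be a polynomial approximating $g_\delta(\hat\tau_n)$ uniformly. Take it so close that $E_\delta(\tau_n(0))$ and $S(\tau_n(0))$ are uniformly within $1/n$ of $E_\delta(\hat\tau_n)$ and $S(\hat\tau_n)$.
4. Take $u_n(0),\partial_tu_n(0)\in C_c^\infty$ converging to $u_0$ in $H^1_0$ and to $v_0$ in $L^2$.

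Let $V$ be spanned by $u_n(0),\partial_tu_n(0),\varphi_1,\dots,\varphi_n$, and $W$ by $w_n(0),\phi_1,\dots,\phi_n$.

The resulting solutions satisfy (2.3) uniformly in $n$. In Proposition 2, hypothesis (i) follows from (4.3). Hypothesis (ii) follows from (4.2), since $\|w_n-e^{\tau_n}\|_{L^1(Q)}\le C\delta_n$. If $a>0$, then $e^{\tau_n}$ is bounded in $L^\alpha(Q)$, which gives (iii). This proves existence for $a>0$. ∎

## 5. Existence for $a=b=0$

Model I does not involve $\alpha$. We set $\alpha=2$ and $b=0$, and let $a\to0$. The only point needing an argument is hypothesis (iii).

**Lemma 3.** *Let $\alpha=2$, $b=0$ and $0<a\le1$. Let $(u,\tau)$ be a weak solution with $f=0$ satisfying (2.3). For $0\le\zeta\in C_c^\infty(Q)$ and $k\ge1$,*
$$
\iint_{\{\tau>k^2\}}\zeta\theta\le C/k,
$$
*where $C$ depends only on $M,\zeta,\mu,\Omega,T$.*

*Proof.* Choose an open set $\Omega'\Subset\Omega$ with $\operatorname{supp}\zeta\subset Q':=(0,T)\times\Omega'$. We first use the momentum equation to write
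$$
\theta=\Psi_t+p\quad\text{in }Q',\qquad \|\Psi\|_{L^2(Q')}+\|\nabla\Psi\|_{L^2(Q')}+\|p\|_{L^2(Q')}\le C. \tag{5.1}
$$

Let $Nh=\operatorname{div}(\Gamma*h)$, where $\Gamma(x)=-1/(4\pi|x|)$. Then $N\nabla$ is the identity on compactly supported distributions. Moreover, $N:L^2(\Omega;\mathbb R^3)\to H^1(\Omega)$ is bounded, because $\nabla\Gamma$ is locally integrable and $\nabla N$ has the bounded Fourier symbol $\xi\otimes\xi/|\xi|^2$.

Take $\chi\in C_c^\infty(\Omega)$ equal to $1$ near $\overline{\Omega'}$. By (W2),
$$
\mu\nabla(\chi\theta)=-(\chi u_t)_t+\sum_i\big(\partial_i(\chi\partial_iu)-\partial_i\chi\,\partial_iu\big)+\mu\theta\nabla\chi .
$$
Applying $N$ gives $\theta=\Psi_t+p$ in $Q'$, with
$$
\Psi=-\frac1\mu N(\chi u_t),\qquad p=\frac1\mu\sum_i\big(\partial_iN(\chi\partial_iu)-N(\partial_i\chi\,\partial_iu)\big)+N(\theta\nabla\chi).
$$
On $\Omega'$ the last term is bounded pointwise by $C\int\theta$, since $\nabla\chi$ vanishes near $\overline{\Omega'}$. The other terms are controlled by the $L^2$ norms of $u_t$ and $\nabla u$. This proves (5.1).

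Since $a>0$, we have $\theta\in L^2(Q)$, and hence $\Psi\in H^1(Q')$. We use this only to justify the following tests.

By (2.3), $S(\tau)=\tau+2a\theta$ and $F=\nabla\tau-\mu u_t$ are bounded in $L^2(Q)$ independently of $a$. Since $\sigma\ge0$, (W3) gives
$$
\iint S(\tau)\phi_t\le\iint F\cdot\nabla\phi
$$
for $0\le\phi\in C_c^\infty(Q)$. By mollification this holds for all nonnegative $\phi\in H^1(Q)$ with compact support.

Take $\phi=\zeta(\Psi+k)_+$ and let $A=Q'\cap\{\Psi>-k\}$. By (5.1),
$$
\iint_A\zeta S(\tau)\theta\le\iint_A\zeta S(\tau)p-\iint S(\tau)\zeta_t(\Psi+k)_++\iint F\cdot\nabla\phi\le Ck.
$$
As $S(\tau)\theta\ge\tau e^\tau\ge-1$, it follows that
$$
\iint_{A\cap\{\tau>k^2\}}\zeta\theta\le C/k.
$$

The complement $B=Q'\setminus A$ has measure at most $C/k^2$, and $\partial_t\min(\Psi+k,0)=\mathbf 1_B(\theta-p)$. Therefore
$$
\iint_B\zeta\theta=\iint_B\big(\zeta p-\zeta_t(\Psi+k)\big)\le C\iint_B\big(|p|+|\Psi|\big)\le C|B|^{1/2}\le C/k.
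$$
Adding the last two bounds proves the lemma. ∎

Now take data for Model I. Let $(u_n,\tau_n)$ be the solution from Section 4 with $\alpha=2$, $b=0$, $a=a_n=e^{-3n}$ and data $(u_0,v_0,\min(\tau_0,n))$. Its initial energy is at most $\mathcal E_0+e^{-n}|\Omega|$, and its initial entropy density tends to $\tau_0$ in $L^1$. So (2.3) holds uniformly in $n$.

Apply Proposition 2 with the functions $E,S,K$ of Model I. Hypothesis (i) follows by dropping $a_ne^{2\tau_n}\ge0$ from the energy. Hypothesis (ii) holds because $2a_ne^{\tau_n}\to0$ in $L^1(Q)$. Hypothesis (iii) is Lemma 3. This completes the proof of part 1. ∎

## 6. Relative entropy, consistency and uniqueness

Let $(u,\tau,\sigma,f)$ be any weak solution and $(U,\Theta)$ any regular pair. Put $\bar\tau=\ln\Theta$ and $y=\tau-\bar\tau$. Since $S'\ge1$,

$$
\begin{aligned}
H(\tau|\bar\tau)&:=E(\tau)-E(\bar\tau)-\Theta\big(S(\tau)-S(\bar\tau)\big)\\
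&=\int_{\bar\tau}^\tau(e^r-\Theta)S'(r)\,dr\ \ge\ \theta-\Theta-\Theta y=\Theta(e^y-1-y)\ \ge\ 0.
\end{aligned}\tag{6.1}
$$

Define
$$
\mathcal R(t)=\int\Big(\tfrac12|u_t-U_t|^2+\tfrac12|\nabla u-\nabla U|^2+H(\tau|\bar\tau)\Big)(t)+f(t)(\Omega).
$$
Let $\mathcal R_0$ be this expression at $t=0$, formed with $u_0,v_0,\tau_0$ and $f=0$. The residuals of $(U,\Theta)$ in (1.1) are
$$
G_1=U_{tt}-\Delta U+\mu\nabla\Theta,\qquad G_2=S'(\bar\tau)\Theta_t-\operatorname{div}\big(K(\bar\tau)\nabla\Theta\big)+\mu\Theta\operatorname{div}U_t.
$$
In this section $\iint$ is over $(0,t)\times\Omega$, and $\langle\sigma,\cdot\rangle_t$ denotes integration over $[0,t)\times\overline\Omega$.

**Proposition 4.** *For a.e. $t$,*

$$
\begin{aligned}
\mathcal R(t)+\langle\sigma,\Theta\rangle_t\le\mathcal R_0&+\iint\Big[K(\tau)\nabla\tau\cdot\nabla\Theta-(u_t-U_t)\cdot G_1-\big(S(\tau)-S(\bar\tau)\big)\Theta_t\Big]\\
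&-\mu\iint(\theta-\Theta)\operatorname{div}U_t-\mu\iint\operatorname{div}U_t\,df .
\end{aligned}\tag{6.2}
$$

*If $\partial_n\Theta=0$, then also*

$$
\begin{aligned}
\mathcal R(t)+\iint\Theta K(\tau)|\nabla y|^2\le\mathcal R_0&-\iint\big[(u_t-U_t)\cdot G_1+yG_2\big]\\
&-\mu\iint(\theta-\Theta-\Theta y)\operatorname{div}U_t-\mu\iint\operatorname{div}U_t\,df\\
&-\iint\Big[\big(S(\tau)-S(\bar\tau)-S'(\bar\tau)y\big)\Theta_t+\big(K(\tau)-K(\bar\tau)\big)\nabla\Theta\cdot\nabla y\Big].
\end{aligned}\tag{6.3}
$$

For Model I the last line vanishes, and (6.3) is the relative entropy inequality of [CMT]. For Model II their inequality follows from (6.2), with $f=0$, and from $\sigma\ge K(\tau)|\nabla\tau|^2$.

*Proof.* We test (W2) with $\psi(t)U_t$ and (W3) with $\psi(t)\Theta$, where $\psi\in C_c^\infty([0,T))$. The second choice is admissible by $C^1$ approximation. For the first, take cutoffs $\chi_m\in C_c^\infty(\Omega;[0,1])$ that equal $1$ where $\operatorname{dist}(x,\partial\Omega)>1/m$ and satisfy $|\nabla\chi_m|\le Cm$. Since $|U_t|\le C\operatorname{dist}(x,\partial\Omega)$, the first derivatives of $\chi_mU_t$ converge to those of $U_t$ boundedly and at every point of $Q$. Dominated convergence then applies, also to the term with $f$.

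For a.e. $t$ we have the following four identities, in which the values at $0$ are given by the data:

$$
\begin{aligned}
\Big[\int u_t\cdot U_t\Big]_0^t&=\iint\big(u_t\cdot U_{tt}-\nabla u:\nabla U_t+\mu\theta\operatorname{div}U_t\big)+\mu\iint\operatorname{div}U_t\,df,\\
\Big[\int S(\tau)\Theta\Big]_0^t&=\iint\big(S(\tau)\Theta_t-F\cdot\nabla\Theta\big)+\langle\sigma,\Theta\rangle_t,\\
\Big[\int\nabla u:\nabla U\Big]_0^t&=\iint\big(\nabla u:\nabla U_t-u_t\cdot\Delta U\big),
\end{aligned}
$$
$$
\Big[\int\Big(\tfrac12|U_t|^2+\tfrac12|\nabla U|^2+\Theta S(\bar\tau)-E(\bar\tau)\Big)\Big]_0^t=\iint\big(U_t\cdot(U_{tt}-\Delta U)+S(\bar\tau)\Theta_t\big).
$$

The first two come from the tests above. The third follows by mollifying $u$ in time. The fourth follows by differentiation, using $E'(\bar\tau)=\Theta S'(\bar\tau)$.

Subtract the first three identities from (W4) and add the fourth. Since $\int(U_t\cdot\nabla\Theta+\Theta\operatorname{div}U_t)=0$, the result is (6.2).

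To obtain (6.3), use $\sigma\ge K(\tau)|\nabla\tau|^2$ and
$$
\Theta|\nabla\tau|^2-\nabla\tau\cdot\nabla\Theta=\Theta|\nabla y|^2+\nabla\Theta\cdot\nabla y.
$$
Then add to the right side the quantity
$$
\iint\Big[y\big(S'(\bar\tau)\Theta_t+\mu\Theta\operatorname{div}U_t-G_2\big)+K(\bar\tau)\nabla\Theta\cdot\nabla y\Big],
$$
which vanishes because $\partial_n\Theta=0$. ∎

### Proof of consistency

Suppose that $(u,\theta)$ is regular. Testing (W3) with nonnegative functions supported near $t=0$ gives $S(\tau(0))\ge S(\tau_0)$, so $\tau(0)\ge\tau_0$. Letting $t\to0$ in (W4) gives $\int E(\tau(0))\le\int E(\tau_0)$. Since $E$ is strictly increasing, $\tau(0)=\tau_0$.

Now take $(U,\Theta)=(u,\theta)$ in (6.2). It gives
$$
f(t)(\Omega)+\big\langle\sigma-K(\tau)|\nabla\tau|^2,\theta\big\rangle_t\le C\int_0^tf(s)(\Omega)\,ds.
$$
Both terms on the left are nonnegative. By Gronwall's lemma $f=0$, and then $\sigma=K(\tau)|\nabla\tau|^2$.

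Interior test functions in (W2) and (W3) now give the momentum equation and (1.2) pointwise. Multiplying (1.2) by $\theta$ gives the heat equation. General test functions in (W3) give $F\cdot n=0$ on $\partial\Omega$. Since $u_t=0$ there, $\partial_n\theta=0$. ∎

### Proof of weak–strong uniqueness

Let $(U,\Theta)$ be a regular solution with the same data. Then $\mathcal R_0=0$ and $G_1=G_2=0$ in (6.3). Constants may now depend on $U$, $\Theta$ and $M$. By (6.1), the second line of (6.3) is at most $C\int_0^t\mathcal R$.

For the entropy term, note that
$$
|S'(r)-S'(\bar\tau)|\le C|e^r-\Theta|\,S'(r)\qquad(r\in\mathbb R).
$$
For $|r-\bar\tau|\le1$ this follows from the mean value theorem. For other $r$ it follows from $|e^r-\Theta|\ge c>0$ and $S'\ge1$. Integrating from $\bar\tau$ to $\tau$ gives
$$
|S(\tau)-S(\bar\tau)-S'(\bar\tau)y|\le CH(\tau|\bar\tau).
$$

For the conductivity term, Young's inequality gives
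$$
\big|(K(\tau)-K(\bar\tau))\nabla\Theta\cdot\nabla y\big|\le\tfrac12\Theta K(\tau)|\nabla y|^2+C_1Z,\qquad Z=\frac{(K(\tau)-K(\bar\tau))^2}{K(\tau)}.
$$
Let $L>0$. On $\{y\le L\}$ we have $Z\le C_L\min(y^2,1)\le C_L'H(\tau|\bar\tau)$, by (6.1). On $\{y>L\}$ we have $Z\le K(\tau)$. Since $\bar\tau$ is bounded, $K(\tau)$ is comparable to $K(y)$, and $\int e^y\le C$. Lemma 1, applied to $y$ with a fixed large $L$, therefore gives
$$
C_1\int_{\{y>L\}}Z\le Ce^{-2L/3}\int K(\tau)|\nabla y|^2\le\tfrac12\int\Theta K(\tau)|\nabla y|^2.
$$

The gradient terms are absorbed by the left side of (6.3), which is finite because $K(\tau)$ and $K(\tau)|\nabla\tau|^2$ are integrable on $Q$. We are left with $\mathcal R(t)\le C\int_0^t\mathcal R$, so $\mathcal R=0$ a.e. Hence $u=U$, $\theta=\Theta$ and $f=0$. ∎

## 7. Agreement with the definitions of [CMT]

**Conventions.** In [CMT] the test space for (W3) is written $C_0^\infty([0,T)\times\Omega)$. The proofs there use test functions that do not vanish on $\partial\Omega$, such as $\Theta$, and we have followed this usage. It is the only reading under which consistency can hold. Indeed, on the unit ball the stationary pair
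$$
\theta=2+x_1,\qquad u=\tfrac\mu6(|x|^2-1)(1,0,0)
$$
solves Model I with constant energy, except that $\partial_n\theta\ne0$.

Also, [CMT] allow $f(t)$ to charge $\partial\Omega$. That mass does not enter (W2), and discarding it preserves (W4). Thus parts 2 and 3 of the theorem apply to all their solutions.

It remains to check that a weak solution with $f=0$ has the further properties listed in their definitions.

**Integrability.** The bounds $\theta\in L^\infty L^1$ and, in Model II, $\theta\in L^\infty L^\alpha$ are contained in (W4). In Model II we have $\theta^s\le K(\tau)$ for $0<s\le\beta$. Since $K(\tau)$ and $K(\tau)|\nabla\tau|^2$ are integrable, the chain rule, applied to truncations of $\tau$, gives $\theta^{s/2}\in L^2H^1$. The Sobolev and Hölder inequalities then give $\theta^\beta\in L^1L^3$ and $\theta^{(\alpha+\beta)/2}\in L^2L^{3/2}$.

**Statements for every time.** The definitions require (W4) for every $t\in(0,T]$, and
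$$
\lim_{t\downarrow0}\int S(\tau(t))\ge\int S(\tau_0). \tag{7.1}
$$
We obtain both by choosing the values of $\tau$ on a null set of times. Call $t$ good if (W4) and (2.2) hold at $t$. At any other $t\in(0,T]$, let $\tau(t)$ be the constant $c$ with $|\Omega|S(c)=\Sigma(t)$. Take good times $t_j\uparrow t$. From $H(\tau(t_j)|c)\ge0$ we get
$$
|\Omega|E(c)\le\int E(\tau(t_j))+e^c\big(\Sigma(t)-\Sigma(t_j)\big).
$$
The function $\Sigma$ is left-continuous, and $u_t$ and $\nabla u$ are weakly continuous in $L^2$. So (W4) holds at $t$ as well. Now $\int S(\tau(t))=\Sigma(t)$ for every $t\in(0,T]$. This function is nondecreasing and at least $\int S(\tau_0)$, which proves (7.1).

The theorem therefore contains Theorems 1.1 and 1.2 of [CMT].
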